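\documentclass[12pt, letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CI}{\mathcal{C}^{\infty}}
\newcommand{\aalpha}{\boldsymbol{\alpha}}
\newcommand{\df}{\coloneqq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Aharonov--Bohm trace as a sum over polygons]{The Aharonov--Bohm wave trace
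as an exact sum over polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yang's theorem on the singularities of the wave trace of
the Aharonov--Bohm Hamiltonian with finitely many solenoids, no three of them
collinear, and we correct a constant in its statement. The theorem follows by
stationary phase from an exact formula, which writes the trace of the cosine
propagator as a locally finite sum of explicit integrals, one for each closed
polygon.
\end{abstract}

\maketitle

\section{Introduction}

We consider the half-wave group $U_{\aalpha}(t)=e^{it\sqrt{P_{\aalpha}}}$ of the
Aharonov--Bohm Hamiltonian \cite{AB}
\[
 P_{\aalpha}=\Big(\frac1i\nabla-\vec A\Big)^2,\qquad
 \vec A=-\sum_{k=1}^n\alpha_k\nabla\phi_k,\qquad\text{on } X\df\CC\setminus S.
\]
Here $S=\{s_1,\dots,s_n\}\subset\CC=\RR^2$ is the set of solenoids,
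$z-s_k=r_ke^{i\phi_k}$, the fluxes $\alpha_k$ lie in $(0,1)$, and $P_{\aalpha}$ is
the Friedrichs extension from $\CI_c(X)$. The trace is regularized by
$U_0(t)=e^{it\sqrt{P_0}}$, where $P_0$ has a single solenoid of flux
$\alpha_0=\sum_k\alpha_k$ at the point $s_0=\alpha_0^{-1}\sum_k\alpha_ks_k$.

Throughout, \emph{no three solenoids are collinear}. A closed polygonal trajectory
$\gamma$ with vertices in $S$ has corners $s_{k_1},\dots,s_{k_m}$, sides of lengths
$l_1,\dots,l_m$, diffraction angles $\beta_1,\dots,\beta_m$, length $L_\gamma$,
primitive length $L_0$ and fractional winding numbers $w_{\gamma,s_k}$; see
Section~\ref{geom}. Fix $\rho\in\CI(\RR)$ with $\rho=0$ for $\lambda<0$ and $\rho=1$
for $\lambda>1$. Our purpose is to prove the main theorem of Yang \cite{Y22}.

\begin{theorem}\label{main}
For every Schwartz function $\varphi$ the operator
$\int\varphi(t)\,(U_{\aalpha}(t)-U_0(t))\,dt$ is of trace class, and its trace
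defines a tempered distribution $T(t)=\Tr[U_{\aalpha}(t)-U_0(t)]$. Near any $L>0$,
\[
 T(t)\equiv\sum_{\gamma:\,L_\gamma=L}\ \int_\RR e^{i\lambda(t-L)}a_\gamma(\lambda)\,d\lambda
 \mod\CI .
\]
In particular $T$ is smooth on $(0,\infty)$ away from the lengths of closed
polygonal trajectories. If $\gamma$ has $m$ corners, then $a_\gamma\in S^{-m/2}(\RR)$
and
\begin{equation}\label{amp}
 a_\gamma(\lambda)\equiv(-2\pi)^{-m}\cdot(2\pi)^{\frac{m-2}2}\,e^{-i\frac{m\pi}4}\,L_0\,
 \frac{d_{\gamma,\aalpha}}{(l_1\cdots l_m)^{1/2}}\,\rho(\lambda)\,\lambda^{-\frac m2}
 \mod S^{-\frac m2-1},
\end{equation}
where
\[
 d_{\gamma,\aalpha}=\prod_{\nu=1}^m\sin(\pi\alpha_{k_\nu})
 \frac{e^{-i\beta_\nu/2}}{\cos(\beta_\nu/2)}\cdot
 \prod_{k=1}^ne^{-2\pi i\alpha_kw_{\gamma,s_k}}.
\]
\end{theorem}

\begin{remark}
The factor $(-2\pi)^{-m}$ in \eqref{amp} is absent from \cite[Theorem 1.1]{Y22} as
printed in the arXiv version, and it has to be there. It amounts to multiplying the
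one-solenoid symbol of \cite[Proposition 3.1]{Y22} by $-1/2\pi$.
Remark~\ref{normal} shows that the boundary condition at a solenoid forces this
sign and size. The other factors are those of \cite{Y22}, and our remainder is half
an order smaller. The application to resonances in \cite{Y22} does not depend on
the constant.
\end{remark}

We deduce Theorem~\ref{main} from an identity with no remainder. Define the
\emph{diffraction kernel} of $s_k$ by
\begin{equation}\label{D}
 D_k(\sigma,\beta)\df-\frac{\sin\pi\alpha_k}{\pi}\cdot
 \frac{e^{\alpha_k\sigma}}{1+e^{\sigma+i\beta}},
\end{equation}
and for $\sigma\in\RR^m$, with $\sigma_{m+1}=\sigma_1$, put
\[
 \Lambda_\gamma(\sigma)\df\sum_{\nu=1}^m l_\nu\cosh\sigma_\nu,\qquad
 F_\gamma(\sigma)\df\prod_{\nu=1}^mD_{k_\nu}(\sigma_{\nu+1}-\sigma_\nu,\beta_\nu)\cdot
 \prod_{k=1}^ne^{-2\pi i\alpha_kw_{\gamma,s_k}}.
\]

\begin{theorem}\label{exact}
Let $T_c(t)=\frac12(T(t)+T(-t))$ be the regularized trace of
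$\cos(t\sqrt{P_{\aalpha}})$. There is a constant $C_{\aalpha}$, depending only on the
fluxes, such that for all $\varphi\in\CI_c((0,\infty))$
\[
 \la T_c,\varphi\ra=C_{\aalpha}\int\varphi\,dt+\frac12\sum_\gamma\frac{L_0}{L_\gamma}
 \int_{\RR^m}\varphi(\Lambda_\gamma)\,\Lambda_\gamma\,F_\gamma\,d\sigma .
\]
The sum runs over all closed polygonal trajectories, and only finitely many of its
terms are nonzero.
\end{theorem}

The proof takes place at a large negative energy $-\kappa^2$, where waves decay
exponentially and multiple scattering converges. The trace of the resolvent is an
integral over the plane. A conservation law and Stokes' theorem reduce it to $n$
numbers $b_1,\dots,b_n$, where $b_j$ is one Fourier coefficient of a solution with
a prescribed singularity at $s_j$. A Neumann series for that solution expresses
$b_j$ as a sum over the trajectories through $s_j$. When the $n$ sums are added,
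the terms belonging to each trajectory telescope and produce the factor
$\Lambda_\gamma$. Inverting a Laplace transform then gives Theorem~\ref{exact}.

The singularities of wave traces were computed by Duistermaat--Guillemin \cite{DG}
on closed manifolds, and by Hillairet \cite{Hi} and Ford--Wunsch \cite{FW} in the
presence of cone points. Diffractive orbits of a single flux line in a billiard
were studied by Bogomolny--Pavloff--Schmit \cite{BPS}. The proof in \cite{Y22}, the
only earlier proof of Theorem~\ref{main} that we know, follows the scheme of
\cite{Hi,FW}. It starts from the one-solenoid diffraction theorem of \cite{Y21},
composes Fourier integral operators along a trajectory, and reassembles the trace
with a microlocal partition of unity. It also needs the microlocality of
$\sqrt{P_{\aalpha}}$ and a trace class theorem of Sj\"ostrand \cite{Sj}.

Several of our ingredients have a history. The expansion of the Green function over
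polygonal paths, with the kernel \eqref{D}, is due to \v S\v tov\'\i\v cek
\cite{S89,S91}, and Section~\ref{multi} is a version of his construction.
Geyler--\v S\v tov\'\i\v cek \cite{GS} extracted singular solutions from the Green
function of two solenoids, as we do in Section~\ref{reduce}. That derivatives of a
determinant with branch points are local expansion coefficients is a principle of
Sato--Miwa--Jimbo \cite{SMJ}; see also Palmer \cite{Pa}, and Bogomolny \cite{Bo}
for related identities for two solenoids. Our conservation law is that of the
stress--energy tensor of a free field, and cyclic integrals like those in
Theorem~\ref{exact} are familiar from form factor expansions for twist fields
\cite{Do}. The subtraction of the individual scatterers in \eqref{residue} is as in
the relative trace formula of \cite{HSW}.

What is new here is the use of these ideas to compute the wave trace exactly. No
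pseudodifferential or Fourier integral operators and no propagation of
singularities are needed, and no result of \cite{Y21,Y22,Sj} is used. We rely only
on textbook facts: elliptic regularity, the maximum principle, Kato's inequality,
two integrals for Bessel functions, Mercer's theorem and stationary phase.

\section{Preliminaries}

This section collects the basic bounds on the Green function and fixes the geometric
notation.

\subsection{Operators and Green functions}

Write $P=P_{\aalpha}$, and for $0\le k\le n$ let $P_k$ be the operator with the
single solenoid $s_k$ of flux $\alpha_k$. This subsection holds for arbitrary real
fluxes, so it applies to each $P_k$; the corresponding objects carry the subscript
$k$.

Let $\kappa>0$. A \emph{solution} is a smooth function satisfying the differential
equation $(P+\kappa^2)u=0$. With a local branch of $\Phi=\sum_k\alpha_k\phi_k$ we have
$P=-e^{-i\Phi}\Delta e^{i\Phi}$, so $u$ is a solution exactly when
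$(\Delta-\kappa^2)(e^{i\Phi}u)=0$.

\begin{lemma}\label{max}
Let $\Omega$ be open, $Y\supset S$ finite, and $u$ a bounded solution on
$\Omega\setminus Y$. Then $|u|^2$ extends to a subharmonic function on $\Omega$, so
it obeys the maximum principle. If $\Omega=\CC$, then $u=0$.
\end{lemma}

\begin{proof}
We have $\Delta|u|^2=\Delta|e^{i\Phi}u|^2\ge2\kappa^2|u|^2$. Points are removable for
bounded subharmonic functions. A bounded subharmonic function on $\CC$ is constant,
and the inequality then forces $u=0$.
\end{proof}

Let $G(z,z')$ be the kernel of $R=(P+\kappa^2)^{-1}$, and let
$G^\circ(r)=\frac1{2\pi}K_0(\kappa r)$ be the free Green function. By elliptic
regularity $G$ is smooth off the diagonal of $X\times X$. If $z,z'$ range over a disc
in $X$, then
\[
 g(z,z')\df e^{i\Phi(z)}G(z,z')e^{-i\Phi(z')}-G^\circ(|z-z'|)
\]
is annihilated by $\Delta-\kappa^2$ in each variable, hence smooth. It does not
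depend on the branch of $\Phi$. With $\partial_z=\frac12(\partial_x-i\partial_y)$,
define on $X$
\[
 q(z)\df g(z,z),\qquad \Theta(z)\df(\partial_z\partial_{z'}g)(z,z).
\]
Since $\Delta=4\partial\bar\partial$, the chain rule gives
$\bar\partial\Theta=\frac{\kappa^2}4(\partial_{z'}g+\partial_zg)(z,z)=\frac{\kappa^2}4\partial q$.
Equivalently,
\begin{equation}\label{cons}
 q=\partial(zq)-4\kappa^{-2}\,\bar\partial(z\Theta).
\end{equation}
This is the conservation law mentioned in the introduction.

\begin{lemma}\label{green}
We have $|G(z,z')|\le G^\circ(|z-z'|)$. The function $q$ is integrable, and $q$ and
$\Theta$ decay exponentially at infinity. For a single solenoid, $\kappa^2\int q$
depends only on the flux.
\end{lemma}

\begin{proof}
The first claim is the diamagnetic inequality; we recall its proof. Exhaust $X$ by
smooth domains $X_N\Subset X$. For $f\in\CI_c(X)$, solve $(P+\kappa^2)u_N=f$ in $X_N$
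with $u_N=0$ on the boundary. Kato's inequality
$\Delta|v|\ge\re(\bar v|v|^{-1}\Delta v)$ \cite{Ka}, applied to $v=e^{i\Phi}u_N$, gives
$(\kappa^2-\Delta)|u_N|\le|f|$. Hence $|u_N|\le G^\circ*|f|$. In the form domain of the
Friedrichs extension, $u_N$ is the orthogonal projection of $Rf$ onto $H^1_0(X_N)$.
So $u_N\to Rf$, and $|Rf|\le G^\circ*|f|$.

Let $z_0\in X$, $d=\dist(z_0,S)$ and $|z'-z_0|\le d/4$. Then
$|g(z,z')|\le2G^\circ(d/4)$ on the circle $|z-z_0|=d/2$, and so also inside it. Now
$G^\circ$ is logarithmic at $0$ and exponentially small at infinity. This gives the
claims on $q$, and interior estimates give the claim on $\Theta$. For a single
solenoid placed at $0$, scaling gives $q(z;\kappa)=q(\kappa z;1)$.
\end{proof}

In polar coordinates at $s_k$, the operator $P_k$ acts on the mode $e^{ip\phi_k}$ as
the Bessel operator of order $|p+\alpha_k|$. Therefore \emph{the $p$-th Fourier
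coefficient of a bounded solution of $(P_k+\kappa^2)u=0$ in a punctured disc about
$s_k$ is a multiple of $I_{|p+\alpha_k|}(\kappa r_k)$}.

\subsection{Diffractive geometry}\label{geom}

An \emph{edge} $e=(k',k)$ is the oriented segment from $s_{k'}$ to $s_k$, where
$k'\neq k$ and $1\le k,k'\le n$. Write $s_k-s_{k'}=l_ee^{i\theta_e}$. The
\emph{shadow} of $e$ is the ray $\Gamma_e=\{s_k+te^{i\theta_e}:t\ge0\}$. Since no
three solenoids are collinear, two different shadows have at most one point in
common, and $\theta_{e'}\not\equiv\theta_e \pmod{2\pi}$ whenever $e'$ starts where $e$
ends.

If the open segment from $a$ to $b$ misses $S$, the parallel transport along it is
\[
 h(b,a)\df\exp\Big(-i\sum_{k:\,s_k\ne a,b}\alpha_k\arg\frac{b-s_k}{a-s_k}\Big),
 \qquad \arg\in(-\pi,\pi).
\]
Off the shadows of the edges leaving $s_k$, the function $h(z,s_k)$ is locally a
constant multiple of $e^{-i(\Phi-\alpha_k\phi_k)}$. Multiplication by it therefore
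turns solutions for $P_k$ into solutions for $P$.

\begin{definition}
A \emph{rooted trajectory} is a sequence of edges $e_\nu=(k_{\nu-1},k_\nu)$,
$1\le\nu\le m$, with $k_0=k_m$. Its root is $s_{k_m}$. A \emph{closed polygonal
trajectory} $\gamma$ is such a sequence up to cyclic permutation. We write
$l_\nu=l_{e_\nu}$, $\theta_\nu=\theta_{e_\nu}$ and $L_\gamma=\sum l_\nu$. If $\gamma$ is
the $N$-fold iterate of a trajectory which is not itself an iterate, then
$L_0=L_\gamma/N$. The \emph{diffraction angle} $\beta_\nu\in(-\pi,\pi)$ and the
\emph{fractional winding number} are given by
\[
 \beta_\nu\equiv\theta_{\nu+1}-\theta_\nu-\pi \pmod{2\pi},\qquad
 w_{\gamma,s_k}=\mathrm{p.v.}\,\frac1{2\pi i}\oint_\gamma\frac{dz}{z-s_k}.
\]
\end{definition}

Trajectories are oriented and may retrace an edge, in which case $\beta_\nu=0$. In
the principal value the contributions of $\log|z-s_k|$ cancel, and $\arg(z-s_k)$ is
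constant on sides with an endpoint at $s_k$. So $2\pi w_{\gamma,s_k}$ is the sum of
the angles that the other sides subtend at $s_k$, and
\begin{equation}\label{hol}
 \prod_{\nu=1}^mh(s_{k_\nu},s_{k_{\nu-1}})=\prod_{k=1}^ne^{-2\pi i\alpha_kw_{\gamma,s_k}}.
\end{equation}

For $|\beta|<\pi$ we have $|1+e^{\sigma+i\beta}|\ge(1+e^\sigma)\cos(\beta/2)$. Only
finitely many diffraction angles occur, so $|D_k(\sigma,\beta)|\le C_0$ for all of
them and all $\sigma$. Fix $\kappa_0>1$ so large that
\begin{equation}\label{small}
 nC_0\int_\RR e^{|\sigma|-(\kappa_0-1)l_e\cosh\sigma}\,d\sigma\le\frac12
 \qquad\text{for every edge } e.
\end{equation}
There are at most $n^m$ rooted trajectories with $m$ corners, and $|F_\gamma|\le C_0^m$.
Hence all the sums of integrals over trajectories below converge absolutely for
$\re\kappa\ge\kappa_0$.

\section{Waves under a single diffraction}

In this section we fix $k\in\{1,\dots,n\}$ and write $\alpha=\alpha_k$, $D=D_k$. We
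use the formulas \cite[\S6.22]{Wa}, valid for $x>0$ and $\omega>0$,
\begin{align}
 I_\omega(x)&=\frac1{2\pi}\int_{-\pi}^{\pi}e^{x\cos\vartheta-i\omega\vartheta}d\vartheta
 -\frac{\sin\pi\omega}\pi\int_0^\infty e^{-x\cosh\sigma-\omega\sigma}d\sigma,\label{I}\\
 K_\omega(x)&=\frac12\int_\RR e^{-x\cosh\sigma-\omega\sigma}d\sigma.\label{K}
\end{align}
The first also holds at $x=0$.

The next lemma is the classical solution for one solenoid. It says that an
evanescent plane wave, whose phase jumps across $\vartheta=\pm\pi$, becomes smooth
once the diffracted wave
\[
 V_k(x,\vartheta,\tau)\df\int_\RR e^{-x\cosh\sigma}D(\sigma-\tau,\vartheta)\,d\sigma
\]
is added to it.

\begin{lemma}\label{plane}
For $x\ge0$, $|\vartheta|<\pi$ and $\tau\in\RR$,
\begin{equation}\label{Psi}
 e^{x\cosh(\tau-i\vartheta)-i\alpha\vartheta}+V_k(x,\vartheta,\tau)
 =\sum_{p\in\ZZ}I_{|p+\alpha|}(x)\,e^{ip\vartheta-(p+\alpha)\tau}
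 \eqqcolon\Psi_k(x,\vartheta,\tau).
\end{equation}
Moreover $V_k$ is bounded uniformly in $(x,\vartheta,\tau)$.
\end{lemma}

\begin{proof}
The geometric series gives
\[
 D(\sigma,\vartheta)=-\frac1\pi\sum_p\sin(\pi|p+\alpha|)\,e^{-|p+\alpha||\sigma|}e^{ip\vartheta},
\]
summed over $p\ge0$ if $\sigma<0$ and over $p<0$ if $\sigma>0$. Also $D$ is
integrable on $\RR\times(-\pi,\pi)$. So for $\tau=0$ the two sides of \eqref{Psi}
have the same Fourier coefficients, by \eqref{I}. Both sides extend holomorphically
to $|\re\vartheta|<\pi$, and the series is entire because
$I_\omega(x)\le e^{x^2}(x/2)^\omega/\Gamma(\omega+1)$. Replacing $\vartheta$ by
$\vartheta+i\tau$ and multiplying by $e^{-\alpha\tau}$ gives \eqref{Psi}.

At $x=0$ the identity reads $\int D(\sigma,\vartheta)\,d\sigma=-e^{-i\alpha\vartheta}$.
The function $\sigma\mapsto e^{-x\cosh\sigma}$ has Lipschitz constant at most $1$,
and $|1+e^{\sigma+i\vartheta}|\ge|1-e^\sigma|$. Subtracting $e^{-x\cosh\tau}$ under
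the integral, we get
\[
 |V_k|\le1+\frac1\pi\int_\RR\frac{|\sigma|\,e^{\alpha\sigma}}{|1-e^\sigma|}\,d\sigma<\infty.
 \qedhere
\]
\end{proof}

\begin{remark}\label{normal}
The case $x=\vartheta=0$, namely $1+\int D(\sigma,0)\,d\sigma=0$, says that the total
wave vanishes at the solenoid. This is the Friedrichs condition, and it fixes the
sign and size of $D$. They agree with the one-solenoid Green function in
\cite[Section II]{GS}. Since
\begin{equation}\label{D0}
 D(0,\beta)=-\frac1{2\pi}\cdot\sin(\pi\alpha)\frac{e^{-i\beta/2}}{\cos(\beta/2)},
\end{equation}
each corner contributes the factor $-1/2\pi$ seen in \eqref{amp}.
\end{remark}

Conversely, a diffracted wave is a superposition of plane waves in a sector, so it
can be diffracted again.

\begin{lemma}\label{sommer}
Let $0<\epsilon<\pi/2$. Suppose that, for $|\theta-\theta_0|<\epsilon$, the function
$e^{i\alpha\theta}f(\sigma,\theta)$ is holomorphic in $\sigma+i\theta$ and is
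$O(e^{|\sigma|})$. Then for such $\theta$ and $r>0$,
\[
 \int_\RR e^{-\kappa r\cosh\sigma}f(\sigma,\theta)\,d\sigma
 =e^{-i\alpha(\theta-\theta_0)}\int_\RR
 e^{-\kappa r\cosh(\tau-i(\theta-\theta_0))}f(\tau,\theta_0)\,d\tau,
\]
and this function of $(r,\theta)=(r_k,\phi_k)$ is annihilated by $P_k+\kappa^2$.
\end{lemma}

\begin{proof}
In the variable $\sigma+i\theta$, move the line of integration from height $\theta$
to height $\theta_0$. If $re^{i(\theta-\theta_0)}=x+iy$, the new exponential is
$e^{-\kappa(x\cosh\tau-iy\sinh\tau)}$, which is annihilated by $\Delta-\kappa^2$.
\end{proof}

\section{Waves under multiple diffractions}\label{multi}

We now compute the coefficients $b_j$. For a rooted trajectory, put
$E_\nu\df e^{-\sigma_\nu-i\theta_\nu}$.

\begin{proposition}\label{series}
Let $\kappa\ge\kappa_0$ and $1\le j\le n$. Let $\psi$ be a solution on $X$ such that
\begin{equation}\label{sing}
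 \psi-h(z,s_j)\,K_{1-\alpha_j}(\kappa r_j)\,e^{-i\phi_j}\quad\text{is bounded.}
\end{equation}
Then the mean of $\overline{h(z,s_j)}\,\psi$ over a small circle $r_j=r$ equals
$b_jI_{\alpha_j}(\kappa r)$, where
\begin{equation}\label{bj}
 \frac{\sin\pi\alpha_j}{\pi}\,b_j=\frac12\sum_{\gamma\text{ rooted at }s_j}\
 \int_{\RR^m}(E_m-E_1)\,F_\gamma\,e^{-\kappa\Lambda_\gamma}\,d\sigma .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: an ansatz.} Given densities $\mu_e\in L^1(\RR)$, one for each edge
$e=(k',k)$, set
\begin{gather*}
 f_*(\sigma,\theta)=\tfrac12e^{(\alpha_j-1)\sigma-i\theta},\qquad
 f_e(\sigma,\theta)=\int_\RR D_k(\sigma-\tau,\theta-\theta_e-\pi)\,\mu_e(\tau)\,d\tau
 \quad(\theta\not\equiv\theta_e),\\
 f_k=\delta_{jk}f_*+\sum_{e\text{ ending at }s_k}f_e .
\end{gather*}
We choose the densities so that
\begin{equation}\label{system}
 \mu_e(\tau)=h(s_k,s_{k'})\,e^{-\kappa l_e\cosh\tau}f_{k'}(\tau,\theta_e)
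 \qquad\text{for every } e=(k',k).
\end{equation}
By \eqref{small} this is a fixed point equation for an affine contraction of
$\bigoplus_eL^1(\RR)$. Its solution is given by the Neumann series, and
$|\mu_e(\tau)|\le Ce^{|\tau|-\kappa l_e\cosh\tau}$. Off the shadows, define
\[
 W_k(z)=h(z,s_k)\int_\RR e^{-\kappa r_k\cosh\sigma}f_k(\sigma,\phi_k)\,d\sigma,
 \qquad W=\sum_{k=1}^nW_k.
\]
Let $W_*$ and $W_e$ be the summands of $W$ that come from $f_*$ and $f_e$. By
\eqref{K}, $W_*$ is the function subtracted in \eqref{sing}. For $e=(k',k)$,
\begin{equation}\label{We}
 W_e(z)=h(z,s_k)\int_\RR\mu_e(\tau)\,V_k(\kappa r_k,\vartheta,\tau)\,d\tau,\qquad
 \vartheta\df\arg\frac{z-s_k}{s_{k'}-s_k}.
\end{equation}
This is bounded by Lemma~\ref{plane}, so $W-W_*$ is bounded.

\emph{Step 2: the jumps cancel.} By Lemma~\ref{sommer}, $W$ is a solution off the
shadows. At a point of $X$ that lies on only one shadow $\Gamma_e$, $e=(k',k)$, only
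two terms can be singular: $W_e$, and $W_{k'}$ through its factor $h(z,s_{k'})$.

Take a sector $\Sigma_e=\{|\phi_{k'}-\theta_e|<\epsilon\}$ with vertex $s_{k'}$. It
contains $\Gamma_e$. Choose it so thin that $s_k$ is the only solenoid in it and
Lemma~\ref{sommer} applies to $f_{k'}$ with $\theta_0=\theta_e$. On
$\Sigma_e\setminus\Gamma_e$ we have
\begin{align*}
 r_{k'}\cosh\big(\tau-i(\phi_{k'}-\theta_e)\big)&=l_e\cosh\tau-r_k\cosh(\tau-i\vartheta),\\
 h(z,s_{k'})\,e^{-i\alpha_{k'}(\phi_{k'}-\theta_e)}&=h(z,s_k)\,h(s_k,s_{k'})\,e^{-i\alpha_k\vartheta}.
\end{align*}
The first identity follows from $r_{k'}e^{i(\phi_{k'}-\theta_e)}=l_e-r_ke^{i\vartheta}$.
For the second, compare the contributions of each solenoid. Those of $s_k$ and
$s_{k'}$ agree by definition. The others agree because they lie outside the triangle
$s_{k'}s_kz$. Lemma~\ref{sommer} and \eqref{system} now give
\[
 W_{k'}(z)=h(z,s_k)\int_\RR\mu_e(\tau)\,
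 e^{\kappa r_k\cosh(\tau-i\vartheta)-i\alpha_k\vartheta}\,d\tau.
\]
Adding \eqref{We} and using \eqref{Psi}, we find
\begin{equation}\label{pair}
 W_{k'}+W_e=h(z,s_k)\int_\RR\mu_e(\tau)\,\Psi_k(\kappa r_k,\vartheta,\tau)\,d\tau .
\end{equation}
The integrand is
$O\big(|\mu_e(\tau)|+e^{|\tau|-\kappa(l_e-r_k\cos\vartheta)\cosh\tau}\big)$, and
$l_e-r_k\cos\vartheta>0$ in $\Sigma_e$. So the integral converges locally uniformly
in $\Sigma_e$. Each $h(z,s_k)\Psi_k$ is a solution on $\Sigma_e\setminus\{s_k\}$, and
therefore so is the right side of \eqref{pair}.

Thus $W$ extends to a solution off a finite set, consisting of $S$ and the crossings
of shadows. Since $\psi-W$ is bounded, Lemma~\ref{max} gives $\psi=W$.

\emph{Step 3: the coefficient.} Near $s_j$ we have
$W=W_*+\sum_{k'\ne j}(W_{k'}+W_{(k',j)})$. Divide by $h(z,s_j)$ and average over a
small circle. The term $W_*$ contributes nothing. By \eqref{pair} and \eqref{Psi},
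the other terms give $b_jI_{\alpha_j}(\kappa r)$ with
\[
 b_j=\sum_{e\text{ ending at }s_j}\int_\RR\mu_e(\tau)\,e^{-\alpha_j\tau}\,d\tau .
\]
Insert the Neumann series. Its terms are indexed by the trajectories rooted at
$s_j$. The term of $\gamma$ is the holonomy \eqref{hol} times
\[
 \frac12\int_{\RR^m}e^{\alpha_j(\sigma_1-\sigma_m)}E_1
 \prod_{\nu=1}^{m-1}D_{k_\nu}(\sigma_{\nu+1}-\sigma_\nu,\beta_\nu)\,
 e^{-\kappa\Lambda_\gamma}\,d\sigma .
\]
Finally $1+e^{\sigma_1-\sigma_m+i\beta_m}=1-E_m/E_1$, so that
\[
 \frac{\sin\pi\alpha_j}{\pi}\,e^{\alpha_j(\sigma_1-\sigma_m)}E_1
 =(E_m-E_1)\,D_j(\sigma_1-\sigma_m,\beta_m).
\]
This supplies the missing factor of $F_\gamma$ and proves \eqref{bj}.
\end{proof}

\section{Regularization of the trace}

This section proves the first assertion of Theorem~\ref{main}. We write
$\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms.

\begin{lemma}\label{tc}
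For all $\kappa>0$ we have $\|\kappa^4R^2-\kappa^4R_0^2\|_1\le C(1+\kappa^2)$.
\end{lemma}

\begin{proof}
Let $\eta=\la z\ra^{-3/2}\in L^2$. Lemma~\ref{green} gives
$\|\eta R\|_2+\|\eta R_0\|_2\le C\kappa^{-1}$. Put $\nabla_A=\nabla-i\vec A$. For $u$ in
the domain of $P$, pairing $Pu$ with $\eta^2u$ and using $|\nabla\eta|\le\frac32\eta$
gives
\[
 \|\eta\nabla_Au\|\le C(\|\eta Pu\|+\|\eta u\|).
\]
Apply this to the images under $R^2$ of an orthonormal basis, and use $\|PR\|\le1$
and $\|R\|\le\kappa^{-2}$. It follows that
\begin{equation}\label{HS}
 \|\eta^{-1}BR^2\|_2\le C(\kappa^{-1}+\kappa^{-3})
\end{equation}
for every operator $B=\vec c\cdot\nabla_A+c_0$ with $|\vec c\,|+|c_0|\le C\eta^2$.

Take a real $\chi\in\CI_c(\CC)$ equal to $1$ near $S\cup\{s_0\}$, and let $J=1-\chi$.
The choice of $\alpha_0$ and $s_0$ gives
$\sum_{k\ge1}\alpha_k/(z-s_k)-\alpha_0/(z-s_0)=O(|z|^{-3})$, that is,
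$\vec A-\vec A_0=O(|z|^{-3})$. Both potentials are divergence free. Hence
$B_1=P_0J-JP$ and $B_2=[P,\chi]$ are operators of the kind allowed in \eqref{HS}.
Multiplication by $J$ or $\chi$ maps the domain of $P$ into that of $P_0$ or $P$
respectively, and
\[
 JR-R_0J=R_0B_1R,\qquad \chi R-R\chi=RB_2R.
\]
Add these identities and multiply on the right by $R$:
\[
 R^2-R_0JR=R\chi R+R_0B_1R^2+RB_2R^2 .
\]
Each term on the right is a product of two Hilbert--Schmidt operators, the first
being $R\eta$ or $R_0\eta$. So $\|R^2-R_0JR\|_1\le C(\kappa^{-2}+\kappa^{-4})$.
Exchanging $P$ with $P_0$ and taking adjoints gives the same bound for
$R_0^2-R_0JR$. Now subtract.
\end{proof}

Let $\mathcal A$ be the Banach space of $f\in\mathcal C^3([0,\infty))$ with norm
$\|f\|_{\mathcal A}=\max_{p\le3}\sup_\lambda\la\lambda\ra^{3+p}|f^{(p)}(\lambda)|$.

\begin{proposition}\label{trace}
For $f\in\mathcal A$ we have $\|f(\sqrt P)-f(\sqrt{P_0})\|_1\le C\|f\|_{\mathcal A}$.
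\end{proposition}

\begin{proof}
For bounded self-adjoint $M$ and $M_0$, Duhamel's formula gives
$\|e^{isM}-e^{isM_0}\|_1\le|s|\,\|M-M_0\|_1$. By Fourier inversion,
\begin{equation}\label{duh}
 \|\xi(M)-\xi(M_0)\|_1\le C\|\xi\|_{\mathcal C^3}\|M-M_0\|_1
 \qquad\text{for }\xi\in\mathcal C^3_c((0,1)).
\end{equation}
The function $(1+\lambda^2)^{-2}$ is covered by Lemma~\ref{tc}, so we may assume
$f(0)=0$. Take $\chi_1\in\CI_c((0,\infty))$ with $\sum_{N\in\ZZ}\chi_1(2^{-N}\lambda)=1$
for $\lambda>0$, and define $\xi_N$ by
\[
 f(2^N\lambda)\chi_1(\lambda)=\xi_N\big((1+\lambda^2)^{-2}\big).
\]
Then $\|\xi_N\|_{\mathcal C^3}\le C\|f\|_{\mathcal A}\min(2^N,2^{-3N})$. Also
$f(\sqrt P)=\sum_N\xi_N(\kappa^4R^2|_{\kappa=2^N})$ strongly, and likewise for $P_0$.
By \eqref{duh} and Lemma~\ref{tc}, the difference of the $N$-th terms has trace norm
at most $C\|f\|_{\mathcal A}\min(2^N,2^{-3N})(1+4^N)$. This is summable.
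\end{proof}

Thus $\mathcal T(f)\df\Tr[f(\sqrt P)-f(\sqrt{P_0})]$ is a bounded functional on
$\mathcal A$, and
\[
 \la T,\varphi\ra=\mathcal T\Big(\int\varphi(t)e^{it\lambda}dt\Big)
\]
defines a tempered distribution whose Fourier transform is supported in $[0,\infty)$.

\begin{remark}
In \cite[Section 5.1]{Y22} the trace is defined as a sum of four pieces, cut out by
$\chi$ and $1-\chi$. The operator $\chi R^2=R\chi R+RB_2R^2$ is of trace class, hence
so is $\chi f(\sqrt P)$ for Schwartz $f$, and likewise for $P_0$. So each piece is
defined, and their sum is $T$.
\end{remark}

\section{Trace of the wave propagator}

We first compute $Q(\kappa)\df\int_\CC(q-q_0)\,dx\,dy$, which plays the role of
$\Tr(R-R_0)$, and then return to the time variable.

\subsection{Reduction to the solenoids}\label{reduce}

\begin{lemma}\label{res}
For each $j$ there is a solution on $X$ satisfying \eqref{sing}. For
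$\kappa\ge\kappa_0$, the coefficients $b_j$ of Proposition~\ref{series} satisfy
\begin{equation}\label{residue}
 \int_\CC\Big(q-\sum_{j=1}^nq_j\Big)dx\,dy
 =\frac1\kappa\sum_{j=1}^ns_j\,\frac{\sin\pi\alpha_j}\pi\,b_j .
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$. Write $\alpha=\alpha_j$, $\zeta=z-s_j=re^{i\phi}$ and $z'-s_j=r'e^{i\phi'}$.
Choose $\delta$ so that the disc $r\le2\delta$ contains no other solenoid, and put
\[
 H(z,z')=\overline{h(z,s_j)}\,G(z,z')\,h(z',s_j)-G_j(z,z').
\]
The singularities on the diagonal cancel. So $P_j+\kappa^2$ annihilates $H$ in $z$
and $\overline H$ in $z'$. For $r'\le\delta$, Lemma~\ref{green} shows that
$H(\cdot,z')$ is bounded near $s_j$ and that $|H|\le2G^\circ(\delta)$ on $r=2\delta$. By
Lemma~\ref{max} the last bound holds for all $r\le2\delta$. Expanding in both angles,
we get, for $r,r'\le\delta$,
\[
 H=\sum_{p,p'\in\ZZ}c_{p,p'}\,I_{|p+\alpha|}(\kappa r)\,I_{|p'+\alpha|}(\kappa r')\,
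 e^{ip\phi-ip'\phi'},\qquad
 |c_{p,p'}|\le\frac{2G^\circ(\delta)}{I_{|p+\alpha|}(\kappa\delta)\,I_{|p'+\alpha|}(\kappa\delta)} .
\]

\emph{The singular solution.} For $z\in X$ and $r'<\min(\delta,r)$, set
\[
 \psi(z)=\frac1{I_{1-\alpha}(\kappa r')}\int_0^{2\pi}G(z,z')\,h(z',s_j)\,e^{-i\phi'}d\phi'.
\]
The integral is the conjugate of a Fourier coefficient of a bounded solution in $z'$,
so $\psi$ does not depend on $r'$. It is a solution on $X$, and it is bounded away
from $s_j$ by Lemma~\ref{green}. The Green function of the Bessel operator of order
$1-\alpha$ gives
\[
 \int_0^{2\pi}G_j(z,z')\,e^{-i\phi'}d\phi'
 =K_{1-\alpha}(\kappa r)\,I_{1-\alpha}(\kappa r')\,e^{-i\phi}\qquad(r'<r).
\]
Hence, near $s_j$,
\[
 \overline{h(z,s_j)}\,\psi=K_{1-\alpha}(\kappa r)\,e^{-i\phi}
 +2\pi\sum_pc_{p,-1}\,I_{|p+\alpha|}(\kappa r)\,e^{ip\phi}.
\]
So $\psi$ satisfies \eqref{sing}, and $b_j=2\pi c_{0,-1}$.

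\emph{The residue.} Put $\mathcal I_\omega(z)=I_{|\omega|}(\kappa r)e^{i\omega\phi}$. Near
the diagonal,
\[
 g-g_j=e^{i\alpha(\phi-\phi')}H
 =\sum_{p,p'}c_{p,p'}\,\mathcal I_{p+\alpha}(z)\,\mathcal I_{-p'-\alpha}(z').
\]
In particular $q-q_j$ is bounded near $s_j$. The function $\mathcal I_\omega$ is a
power series in $\zeta\bar\zeta$ with positive coefficients, multiplied by
$\zeta^\omega$ if $\omega>0$ and by $\bar\zeta^{-\omega}$ if $\omega<0$. Termwise
differentiation gives, for $r\le\delta/2$,
\begin{align*}
 \partial\mathcal I_\omega&=\frac{(\kappa/2)^\omega}{\Gamma(\omega)}\,\zeta^{\omega-1}+O(1)
 &&\text{if }0<\omega<1,\\
 |\partial\mathcal I_\omega|&\le C(1+|\omega|)\,2^{-|\omega|}\,I_{|\omega|}(\kappa\delta)
 &&\text{otherwise.}
\end{align*}
So the only term in which both derivatives are unbounded is $(p,p')=(0,-1)$. Since
$\Gamma(\alpha)\Gamma(1-\alpha)=\pi/\sin\pi\alpha$,
\begin{equation}\label{pole}
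 \Theta-\Theta_j=\frac\kappa{4\pi}\cdot\frac{\sin\pi\alpha}{\pi}\cdot\frac{b_j}{\zeta}
 +O(r^{\alpha-1}+r^{-\alpha}).
\end{equation}

The identity \eqref{cons} holds for $\tilde q=q-\sum_{j\ge1}q_j$ and
$\tilde\Theta=\Theta-\sum_{j\ge1}\Theta_j$. Integrate it over the complement of small
discs about the solenoids, apply Stokes' theorem, and shrink the discs. Infinity
contributes nothing, by Lemma~\ref{green}. The term $\partial(z\tilde q)$ contributes
nothing, because $\tilde q$ is bounded. The integral of $\bar\partial(z\tilde\Theta)$
tends to $-\pi$ times the sum over $j$ of the coefficients of $1/(z-s_j)$ in
$z\tilde\Theta$. With \eqref{pole}, this is \eqref{residue}.
\end{proof}

\subsection{Summing over trajectories}

\begin{proposition}\label{resolvent}
For $\kappa\ge\kappa_0$,
\begin{equation}\label{Q}
 \kappa\,Q(\kappa)=\frac{C_{\aalpha}}{\kappa}+\frac12\sum_\gamma\frac{L_0}{L_\gamma}
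 \int_{\RR^m}\Lambda_\gamma\,F_\gamma\,e^{-\kappa\Lambda_\gamma}\,d\sigma .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{green}, $\int(\sum_{j\ge1}q_j-q_0)=C_{\aalpha}\kappa^{-2}$. Insert
\eqref{bj} into \eqref{residue}, and group the rooted trajectories by the closed
trajectory $\gamma$ they define. Taking each of the $m$ corners of $\gamma$ in turn as
the root lists each of them $L_\gamma/L_0$ times. So
$F_\gamma e^{-\kappa\Lambda_\gamma}$ is multiplied by $L_0/(2\kappa L_\gamma)$ and by
\[
 \sum_{\nu=1}^ms_{k_\nu}(E_\nu-E_{\nu+1})=\sum_{\nu=1}^m(s_{k_\nu}-s_{k_{\nu-1}})E_\nu
 =\sum_{\nu=1}^ml_\nu e^{-\sigma_\nu}=\Lambda_\gamma-Z\Lambda_\gamma,
\]
where $Z=\partial_{\sigma_1}+\dots+\partial_{\sigma_m}$. The function $F_\gamma$ depends
only on the differences of the $\sigma_\nu$, so $ZF_\gamma=0$. Hence
$(Z\Lambda_\gamma)F_\gamma e^{-\kappa\Lambda_\gamma}
=-\kappa^{-1}Z(F_\gamma e^{-\kappa\Lambda_\gamma})$ integrates to zero.
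\end{proof}

\subsection{The exact formula}

\begin{proof}[Proof of Theorem~\ref{exact}]
Fix $\kappa_1>\kappa_0$ and let
$f_\kappa(\lambda)=(\lambda^2+\kappa^2)^{-1}-(\lambda^2+\kappa_1^2)^{-1}$. For
$\re\kappa>0$ this is a holomorphic function of $\kappa$ with values in $\mathcal A$.
Its norm grows at most polynomially on the line $\re\kappa=\kappa_1$.

For real $\kappa\in(\kappa_0,\kappa_1)$, the operator $f_\kappa(\sqrt P)$ is nonnegative.
Its kernel is continuous on $X\times X$, with diagonal
$\frac1{2\pi}\log(\kappa_1/\kappa)+q(z;\kappa)-q(z;\kappa_1)$. By Mercer's theorem, the
trace of its compression to a compact subset of $X\setminus\{s_0\}$ is the integral
of the diagonal over that set. The same holds for $P_0$. Subtract, and let the
compact set exhaust $X\setminus\{s_0\}$. Proposition~\ref{trace} and
Lemma~\ref{green} then give
\begin{equation}\label{TQ}
 \mathcal T(f_\kappa)=Q(\kappa)-Q(\kappa_1).
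\end{equation}
The right side of \eqref{Q} is bounded and holomorphic for $\re\kappa>\kappa_0$. We use
it to define $Q$ there, and \eqref{TQ} persists by analytic continuation.

For $\varphi\in\CI_c((0,\infty))$, the function
$\tilde\varphi(\kappa)=\int e^{\kappa t}\varphi(t)\,dt$ decays rapidly on vertical lines.
Fourier inversion gives
\begin{equation}\label{inv}
 \frac1{2\pi i}\int_{\re\kappa=\kappa_1}\tilde\varphi(\kappa)\,e^{-\kappa t}\,d\kappa=\varphi(t)
 \qquad(t\in\RR).
\end{equation}
Differentiating at $t=0$ shows that $\int\tilde\varphi(\kappa)\,\kappa\,d\kappa=0$. Since
$\kappa/(\lambda^2+\kappa^2)$ is the Laplace transform of $\cos t\lambda$, we obtain
\[
 \int\varphi(t)\cos(t\lambda)\,dt=\frac1{2\pi i}\int_{\re\kappa=\kappa_1}
 \tilde\varphi(\kappa)\,\kappa f_\kappa(\lambda)\,d\kappa,
\]
with convergence in $\mathcal A$. Applying $\mathcal T$ and using \eqref{TQ},
\[
 \la T_c,\varphi\ra=\frac1{2\pi i}\int_{\re\kappa=\kappa_1}
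 \tilde\varphi(\kappa)\,\kappa\,Q(\kappa)\,d\kappa .
\]
Now insert \eqref{Q}. By \eqref{inv}, $e^{-\kappa\Lambda_\gamma}$ becomes
$\varphi(\Lambda_\gamma)$ and $1/\kappa$ becomes $\int\varphi\,dt$. Only finitely many
terms are nonzero, because $\Lambda_\gamma\ge L_\gamma\ge m\min_el_e$.
\end{proof}

\subsection{Proof of the main theorem}

The trace class assertion was proved in Proposition~\ref{trace}. The Fourier
transform of $T$ is supported in $[0,\infty)$, and that of $T(-t)$ in $(-\infty,0]$.
So $T-2\rho(D_t)T_c$, where $D_t=\frac1i\partial_t$, has compactly supported Fourier
transform and is smooth.

Given $L>0$, choose $\chi\in\CI_c((0,\infty))$ equal to $1$ near $L$, whose support
contains no length $L_\gamma\ne L$. The convolution kernel of $\rho(D_t)$ agrees with a
Schwartz function away from $0$. Therefore, near $L$,
\[
 T(t)\equiv\frac1{\pi}\int e^{i\lambda t}\rho(\lambda)\,
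 \la T_c,\chi e^{-i\lambda\,\cdot}\ra\,d\lambda\mod\CI .
\]
Apply Theorem~\ref{exact}. The constant $C_{\aalpha}$ gives a smooth function. Each of
the finitely many relevant trajectories gives
$\int e^{i\lambda(t-L)}a_\gamma(\lambda)\,d\lambda$, with
\[
 a_\gamma(\lambda)=\frac{\rho(\lambda)}{2\pi}\cdot\frac{L_0}{L_\gamma}
 \int_{\RR^m}e^{-i\lambda(\Lambda_\gamma-L)}\,\chi(\Lambda_\gamma)\,\Lambda_\gamma\,
 F_\gamma\,d\sigma .
\]
The amplitude of this integral is smooth and compactly supported. The only critical
point of $\Lambda_\gamma$ is $\sigma=0$, where its value is $L_\gamma$ and its Hessian is
$\operatorname{diag}(l_1,\dots,l_m)$. If $L_\gamma\neq L$, the amplitude vanishes near
that point and $a_\gamma$ is a Schwartz function. If $L_\gamma=L$, stationary phase
\cite[Theorem 7.7.5]{Ho} shows that $a_\gamma\in S^{-m/2}$ and
\[
 a_\gamma(\lambda)\equiv\frac{\rho(\lambda)}{2\pi}\,L_0\,
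 \Big(\frac{2\pi}{\lambda}\Big)^{\frac m2}
 \frac{e^{-i\frac{m\pi}4}}{(l_1\cdots l_m)^{1/2}}\,F_\gamma(0)\mod S^{-\frac m2-1}.
\]
(The expansion may be differentiated in $\lambda$, because $\Lambda_\gamma-L$ vanishes
to second order at $0$.) By \eqref{D0}, $F_\gamma(0)=(-2\pi)^{-m}d_{\gamma,\aalpha}$. This
is \eqref{amp}, and Theorem~\ref{main} is proved. \qed

\begin{remark}
Every trajectory has a nonzero leading term, but trajectories of equal length can
cancel, as \cite{Y22} also allows. Theorem~\ref{exact} shows that the cancellation
can be complete. Take a triangle with flux $\frac12$ at each corner and one more
solenoid, of flux $\frac14$, inside it. At the corners
$w_{\gamma,s_{k_\nu}}=-\beta_\nu/2\pi$. With $\sigma_\nu$ attached to the same side in
both cases, the two orientations therefore have
\[
 F_\gamma=\mp i\,(-2\pi)^{-3}\prod_{\nu=1}^3
 \operatorname{sech}\frac{\sigma_{\nu+1}-\sigma_\nu+i\beta_\nu}2 ,
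\]
and their contributions add up to zero.
\end{remark}

\end{document}
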